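\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mf}{\mathfrak}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\case}[1]{\medskip\noindent{\bf #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Anosov diffeomorphisms on nilmanifolds]{Anosov diffeomorphisms on nilmanifolds up to dimension $11$ and in dimension $13$}
\author{Claude}
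\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nilmanifold carries an Anosov diffeomorphism exactly when its rational Lie algebra has a hyperbolic automorphism whose eigenvalues are algebraic units. Lauret and Will listed these Anosov Lie algebras up to dimension $8$. We list them, over $\QQ$ and over $\RR$ and without repetitions, in dimensions $9$, $10$, $11$ and $13$. Without abelian factors, there are $23$ real ones in dimension $10$, five in dimension $11$ and six in dimension $13$. In dimension $9$ there are nine, together with the rational points of two one-parameter families.

In every dimension, we also determine the two-step Anosov Lie algebras with two-dimensional derived algebra, and the signatures that occur on nilmanifolds other than tori. The classification in dimension $12$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism of a closed manifold is {\it Anosov} if the tangent bundle is the sum of two continuous invariant subbundles, one uniformly expanded and the other uniformly contracted. The pair of their ranks is its {\it signature}. Smale \cite{S} asked which manifolds carry such maps, and conjecturally all of them are homeomorphic to infranilmanifolds.

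For a nilmanifold $N/\Gamma$ the question is algebraic. By \cite{Mn,Dk}, it carries an Anosov diffeomorphism if and only if the rational Lie algebra spanned by $\log\Gamma$ has an automorphism whose eigenvalues are algebraic units of modulus different from $1$. Such automorphisms, and the rational Lie algebras admitting them, are also called {\it Anosov}. A real Lie algebra is {\it Anosov} if one of its rational forms is. The first two steps of the program proposed by Lauret and Will \cite{LW} are to find, in a given dimension,
\begin{itemize}
\item[(i)] the real Anosov Lie algebras;
\item[(ii)] their Anosov rational forms.
\end{itemize}
They carried out both steps up to dimension $8$.

The later results in low dimensions are partial. In dimension $9$, Mainkar and Will \cite{MW15} worked over $\CC$. They found the only three-step algebra, showed that the two-step ones without abelian factor have type $(6,3)$, described these by their Pfaffian forms, and exhibited infinitely many. Their preprint \cite{MW09} treats the complex algebras of step at least three in dimension $10$, and decides which two-step types occur there. In dimension $13$ there is an example of type $(9,4)$ in \cite{MW07}, and Theorem 1 of the arXiv version of \cite{M} states that, without abelian factors, no other type occurs. Der\'e and Witdouck \cite{DW1} proved, without a classification, that Anosov Lie algebras of dimension less than $12$ are positively graded. In \cite{DW2} they settled (ii) for the algebras associated with graphs.

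In this paper we solve (i) and (ii) in dimensions $9$, $10$, $11$ and $13$, including the isomorphism problem over $\QQ$ and over $\RR$. The results are Theorems \ref{rat} and \ref{real}, and they are displayed in Tables \ref{quad} and \ref{all}. The parameters are number fields of degree $2$, $3$ or $5$ with a finite amount of extra data, except for one family in dimension $9$. That family also depends on a rational number, which is tied to a cubic field by a norm condition. In dimension $13$ the types $(7,6)$ and $(10,3)$ do occur, which corrects the statement just quoted.

Two results hold in all dimensions. Proposition \ref{pencil} decides which Lie algebras of type $(n,2)$ are Anosov, and Corollary \ref{sign} lists the possible signatures. We have no classification in dimension $12$. It would contain the forms of $\mf m\oplus\mf m$ for six-dimensional graded $\mf m$ constructed in \cite{L}, as well as the non-graded examples of \cite{DW1}. The proof in dimension $13$ does not depend on it.

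The proof runs as follows. The eigenvalues of an Anosov automorphism span a rational representation of the Galois group without fixed vectors, and each nonzero bracket gives a linear relation in it. This point of view comes from \cite{P,M,D,DW1}. It leaves very few possibilities for the degrees of the eigenvalues (Lemma \ref{pattern}), and in each of them we determine the bracket directly over $\QQ$.

Section \ref{forms} defines the algebras and tells them apart, with no reference to dynamics. Section \ref{tools} shows that they are Anosov and collects the tools. The classifications over $\QQ$ and $\RR$ occupy Sections \ref{claQ} and \ref{claR}. Several algebras on the lists, or their complexifications, already appear in \cite{Da,L,DM,MW07,MW09,MW15,D,DW2}, but the only classification of Anosov Lie algebras that we use is that of \cite{LW}.

\section{Rational forms of nilpotent Lie algebras}\label{forms}

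Let $G=\operatorname{Gal}(\Qb/\QQ)$. For a nilpotent Lie algebra $\n$ put $C^0=\n$ and $C^i=[\n,C^{i-1}]$. Its {\it type} is $(n_1,\dots,n_r)$, where $n_i=\dim C^{i-1}/C^i$. Lines, eigenvectors and so on are taken in $\n\otimes\Qb$ unless they are called rational. If $\n=V\oplus Z$ is two-step with $Z=C^1$, each $\zeta\in Z^*$ gives an alternating form $\omega_\zeta=\zeta\circ[\,,]$ on $V$. The {\it Pfaffian form} is the polynomial $\zeta\mapsto\operatorname{Pf}(\omega_\zeta)$.

We write $\h_3$ for the Heisenberg algebra and $\mf f_m$ for the free two-step algebra on $m$ generators. A Lie algebra $\mf m$ over a number field $K$, viewed over $\QQ$, is denoted by $\mf m(K)$. By Galois descent, $\n$ has this form whenever $\n\otimes\Qb$ is a direct sum of ideals that $G$ permutes like the embeddings of $K$. To show that a field $K$ is an invariant of $\n$, we exhibit an intrinsic finite set that $G$ permutes in this way.

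\medskip
Let $K$ be a real quadratic field with conjugation $x\mapsto\bar x$. We write $(\phi_1,\dots,\phi_m)_K$ for the rational vector space $K^m$ with bracket $[x,y]_k=\phi_k(x,y)$. The symbol $ij$ stands for $x_iy_j-x_jy_i$, and a bar on an index conjugates that coordinate. For example, $\bar13$ is $\bar x_1y_3-x_3\bar y_1$, and $\h_3(K)=(0,0,12)_K$. The basis of $\n\otimes K$ dual to the coordinates $i,\bar i$ is $X_i,\bar X_i$.

Table \ref{quad} defines twenty algebras $\q_i(K)$. The Jacobi identity is checked directly. If $i$ is given the weight $w_i$ and $\bar i$ the weight $-w_i$, then $\phi_k$ is homogeneous of weight $w_k$.

\begin{table}[ht]
$$
\begin{array}{clll}
\hline\hline
&\text{Type}&(\phi_1,\dots,\phi_5)&(w_1,\dots,w_5)\\ \hline
\q_1&(8,2)&(0,0,0,0,12+34)&(1,1,1,1,2)\\
\q_2&&(0,0,0,0,12+34+\bar1\bar3)&(-1,3,-1,3,2)\\ \hline
\q_3&(6,4)&(0,0,0,12,13)&(1,1,1,2,2)\\
\q_4&&(0,0,0,12+\bar13,13)&(1,1,3,2,4)\\
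\q_5&&(0,0,0,12+\bar13,23)&(1,1,3,2,4)\\
\q_6&&(0,0,0,12+\bar13,\bar23)&(1,1,3,2,2)\\
\q_7&&(0,0,0,12+\bar13,23+1\bar2)&(3,-1,5,2,4)\\ \hline
\q_8&(4,2,4)&(0,0,12,13,23)&(1,1,2,3,3)\\ \hline
\q_9&(4,2,2,2)&(0,0,12,13,14)&(1,1,2,3,4)\\
\q_{10}&&(0,0,12,13,14+23)&(1,2,3,4,5)\\
\q_{11}&&(0,0,12,13,14+\bar2\bar3)&(3,-4,-1,2,5)\\ \hline
\q_{12}&(4,4,2)&(0,0,12,\bar12,14+\bar13)&(1,2,3,1,2)\\
\q_{13}&&(0,0,12,\bar12,13)&(1,2,3,1,4)\\
\q_{14}&&(0,0,12,\bar12,13+24)&(1,3,4,2,5)\\
\q_{15}&&(0,0,12,\bar12,\bar14+\bar23+2\bar4)&(1,3,4,2,1)\\ \hline
\q_{16}&(6,2,2)&(0,0,0,12,14+\bar13)&(1,1,4,2,3)\\
\q_{17}&&(0,0,0,12,14+23)&(1,1,2,2,3)\\
\q_{18}&&(0,0,0,12,14+\bar23)&(1,1,4,2,3)\\
\q_{19}&&(0,0,0,12,14+\bar13+2\bar3)&(1,-5,-2,-4,-3)\\
\q_{20}&&(0,0,0,12,14+\bar13+\bar2\bar3)&(3,-5,4,-2,1)\\
\hline\hline
\end{array}
$$
\caption{Ten-dimensional algebras attached to a real quadratic field.}\label{quad}
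\end{table}

\begin{proposition}\label{isoquad}
The algebra $\q_i(K)$ determines $K$, and its complexification determines $i$.
\end{proposition}

\begin{proof}
{\it Type $(8,2)$.} The Pfaffian of $a\phi_5+b\bar\phi_5$ is $\pm a^2b^2$. Its two zeros are conjugate over $K$. The corresponding forms have rank $4$ in $\q_1$ and rank $6$ in $\q_2$.

{\it Type $(6,4)$.} Consider $\Omega=a\phi_4+b\bar\phi_4+c\phi_5+d\bar\phi_5$. In $\q_3$ the forms of rank two fill two conjugate projective lines. In the other cases, $a^2$ and $b^2$ are, up to constants, coefficients of $\Omega\wedge\Omega$. So the forms of rank two are the multiples of $\phi_5$ and $\bar\phi_5$ in $\q_4,\q_5,\q_6$, and there are none in $\q_7$.

The Pfaffian is zero for $\q_4,\q_6$ and is $\pm(a^2d-b^2c)$ for $\q_5,\q_7$. The latter surface is singular along $a=b=0$, and its tangent cone is a double plane only at $\phi_5$ and $\bar\phi_5$. This recovers $K$ for $\q_7$. Finally, $\operatorname{ad}X_2$ has rank one in $\q_4$. There is no such element in $\q_6$, where $X_1,X_2,\bar X_3$ and their conjugates generate two commuting copies of $\mf f_3$.

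{\it Type $(4,4,2)$.} The planes $U=\la X_1,\bar X_1\ra$ and $U'=\la X_2,\bar X_2\ra$ are the only planes in $\n/C^1$ that are abelian modulo $C^2$. Let $Q$ be the span of the quadratic forms $x\mapsto\zeta([x,[x,y]])$ on $U$, for $y\in U'$ and $\zeta\in(C^2)^*$. Define $Q'$ symmetrically. For $\q_{12},\dots,\q_{15}$, the pair $(\dim Q,\dim Q')$ is $(1,0)$, $(2,0)$, $(2,2)$, $(2,1)$. When nonzero, each of these spaces is $\la x\bar x\ra$ or $\la x^2,\bar x^2\ra$, and so determines $K$.

{\it The other types.} Here $\n/C^2$ is $\h_3(K)$ or $\h_3(K)\oplus\QQ^2$. Its two forms of rank two determine $K$. Up to a simultaneous conjugation, they also determine the plane $\la X_1,X_2\ra$ modulo the preimage $\mf u$ of the center of $\n/C^2$. When $n_3=2$, iterated brackets of this plane then determine the lines $\la X_2\ra$ modulo $\mf u$ and $\la X_5\ra$, and in type $(4,2,2,2)$ also $\la X_3\ra$ modulo $C^2$.

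In type $(4,2,2,2)$, the bracket $[X_2,X_3]$ is therefore well defined up to a scalar. It is $0$, $X_5$, $\bar X_5$ for $\q_9,\q_{10},\q_{11}$. In type $(6,2,2)$ the ideal $\mf u$ is abelian. Consider $[X_2,\mf u]$ and the rank of the pairing $\la X_1,X_2\ra\times\mf u\to C^2/\la X_5\ra$. For $\q_{16},\dots,\q_{20}$ these are
$$
(0,1),\quad(\la X_5\ra,0),\quad(\la\bar X_5\ra,1),\quad(\la X_5\ra,1),\quad(\la\bar X_5\ra,2).\qedhere
$$
\end{proof}

Now let $K$ be a cubic field, with embeddings $x\mapsto x_1,x_2,x_3$, and let $\delta$ be a square root of its discriminant. Define $x\times y$ and $x\wedge y$ in $K$ by
$$
(x\times y)_k=x_iy_j+x_jy_i,\qquad(x\wedge y)_k=\delta(x_iy_j-x_jy_i)
$$
for $(i,j,k)$ a cyclic permutation of $(1,2,3)$. Let $U=\QQ^2$, with determinant form $\omega$.

Suppose that $V$ is a two-dimensional $K$-vector space and $Z=K$. Over $\Qb$ they split according to the embeddings, as $V_1\oplus V_2\oplus V_3$ and $\la Z_1,Z_2,Z_3\ra$. We call a two-step algebra $V\oplus Z$ {\it triangular} if each $V_i$ is abelian and the bracket is a nondegenerate pairing $V_i\times V_j\to\la Z_k\ra$ whenever $\{i,j,k\}=\{1,2,3\}$.

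For $e\in\QQ$ put $E=\QQ[\epsilon]/(\epsilon^2-e)$ and $J=\left[\begin{smallmatrix}0&e/\delta^2\\1&0\end{smallmatrix}\right]$, and let $N:K\otimes E\to E$ be the norm. A unit $c=a+b\epsilon$ of $K\otimes E$ defines a triangular algebra $\mf t(K,e,c)=(K\otimes U)\oplus K$ by
$$
[x\otimes u,y\otimes v]=a\,(x\times y)\,\omega(u,v)+b\,(x\wedge y)\,\omega(u,Jv).
$$
We single out three cases.
\begin{itemize}
\item $\mf t_K$ is the algebra with $c=1$.
\item A number $e\ne1$ is {\it admissible} for $K$ if $N(c)\in\QQ^*(1+\epsilon)$ for some $c$. In that case we put $\mf t_{K,e}=\mf t(K,e,c)$.
\item For $d\ne0$ square-free, $\mf s_d=(\QQ^3\otimes U)\oplus\Lambda^2\QQ^3$, with bracket $[x\otimes u,y\otimes v]=(u_1v_1-du_2v_2)\,x\wedge y$. This is the case $c=\epsilon$, $e=d\delta^2$, for any $K$.
\end{itemize}

\begin{proposition}\label{triang}
The algebra $\mf t_{K,e}$ does not depend on the choice of $c$. Every triangular algebra is isomorphic to exactly one of the $\mf t_K$, $\mf t_{K,e}$, $\mf s_d$, with $K$ taken up to isomorphism.
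\end{proposition}

\begin{proof}
Identify $V$ with $K\otimes U$, and write $[v,w]=\omega(v,P_{ij}w)Z_k$ for $v\in V_i$, $w\in V_j$. The matrices $P_{ij}\in GL_2(\Qb)$ are permuted by $G$, and $P_{ji}$ is the adjugate $P_{ij}^*$. Changing the identifications of $V$ and $Z$ replaces $P_{ij}$ by $t_kh_i^*P_{ij}h_j$, with $h\in GL_2(K)$ and $t\in K^*$. Hence two families $P,P'$ give isomorphic algebras if each $h_i^{-1}P'_{ij}h_j$ is proportional to $P_{ij}$.

For $(i,j,k)$ cyclic put $M_i=P_{ij}P_{jk}P_{ki}$, and let $M=M_1$. Then $M_iP_{ij}=P_{ij}M_j$ for all $i\neq j$. An element $g\in G$ sends $M_i$ to $M_{g(i)}$ or $M_{g(i)}^*$, according to the sign of the permutation it induces. In particular $\tr M$ and $\det M$ are rational. For $\mf t(K,e,c)$ we have $P_{ij}=a_k+b_k\delta J$ when $(i,j,k)$ is cyclic, and $M$ is $N(c)$ evaluated at $\epsilon=\delta J$.

(a) Suppose that $M$ is scalar. The algebra
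$$
C=\{h\in M_2(K):h_iP_{ij}=P_{ij}h_j\text{ for all }i\ne j\}
$$
becomes $M_2(\Qb)$ over $\Qb$, since there $h_1$ can be chosen freely, and $C\otimes K=M_2(K)$. Thus $C$ is a quaternion algebra split by an extension of odd degree, and $C\cong M_2(\QQ)$. By the Skolem--Noether theorem, any such isomorphism is conjugation by some $h\in GL_2(K)$. The matrices $h_i^{-1}P_{ij}h_j$ commute with $M_2(\QQ)$, so they are scalar, and the algebra is $\mf t_K$.

(b) Suppose that $N(c')\in\QQ^*N(c)$, and let $P',P$ be the corresponding families. Apply (a) to $P'_{ij}P_{ij}^{-1}$, the family of $c'/c$. Its algebra $C$ contains $J$, and the isomorphism with $M_2(\QQ)$ can be chosen to fix $J$. Then $h\in K[J]$ commutes with the $P_{ij}$, so $h_i^{-1}P'_{ij}h_j$ is proportional to $P_{ij}$. Hence $\mf t(K,e,c')\cong\mf t(K,e,c)$.

(c) Suppose that $M$ is not scalar. Put $J_i=(M_i-M_i^*)/(\delta\tr M)$ if $\tr M\neq0$, and $J_i=M_i/\delta$ otherwise. These are the conjugates of a nonzero traceless matrix over $K$ whose square is a rational scalar, say $e/\delta^2$. After a change of basis over $K$, that matrix is $J$. The $P_{ij}$ then commute with $J$, so our algebra is some $\mf t(K,e,c)$, with $N(c)$ in $\QQ^*(1+\epsilon)$ or in $\QQ^*\epsilon$ respectively. In the first case $e\ne1$ and we get $\mf t_{K,e}$. In the second, $e\ne0$ and (b) allows us to take $c=\epsilon$, which gives some $\mf s_d$.

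(d) The Pfaffian form is a nonzero constant times $(\tr M)\zeta_1\zeta_2\zeta_3$. Indeed, over $\Qb$ we may assume $P_{12}=P_{23}=1$, and then the coefficient is linear in $M$, invariant under conjugation, and nonzero for $M=1$.

If $\tr M\ne0$, the vertices of this triangle determine $K$, and their radicals are the $V_i$. So $M$ is intrinsic up to scalars, conjugation and adjugation. Therefore $e=1-4\det M/(\tr M)^2$ is an invariant, and so is the property that $M$ is scalar. In $\mf s_d$, the elements of $V$ whose adjoint map is not onto $Z$ are the tensors $x\otimes u$. They contain exactly two abelian three-dimensional subspaces, whose field of definition is $\QQ(\sqrt d)$.
\end{proof}

\begin{remark}\label{admis}
Every rational $e\neq1$ is admissible for some totally real cubic field and for some complex one. Let $f(x)=x^3-ex+l(1+x)$ with $l\in\ZZ$. If $x$ is a rational root, then $x$ and $(1-e)/(1+x)=l+x^2-x+1-e$ have bounded denominators. So $f$ is irreducible for all but finitely many $l$. Its discriminant has the sign of $-l$ for large $|l|$, and a root $\theta$ satisfies $N(\epsilon-\theta)=l(1+\epsilon)$.
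\end{remark}

We now define the remaining algebras. Brackets not shown are zero, $K$ is cubic unless stated otherwise, and $K_0$ is the kernel of the trace. Each displayed bracket takes its values in the last summand, except where indicated.
\begin{itemize}
\item $\mf p_K=K^2\oplus K$, with $[(x,y),(x',y')]=x\wedge x'+xy'-x'y$.
\item $\mf c_{K,\sigma}=K\oplus K\oplus K$, for $K$ cyclic and $\sigma$ a generator of its Galois group, with
$$[(x,y,z),(x',y',z')]=(0,\;x\wedge x',\;x\sigma(y')-x'\sigma(y)).$$
\item $\mf z_{K,\Pi}$, for $K$ a quintic field and $\Pi$ a $G$-invariant pentagon whose vertices are the embeddings of $K$. It is the quotient of $K\oplus\Lambda^2K$ by the rational subspace spanned by the $X_i\wedge X_j$ with $i,j$ not adjacent, where the $X_i$ are the idempotents of $K\otimes\Qb$. A pentagon exists when the Galois group of $K$ is cyclic or dihedral, and then there are two.
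\item $\mf k_{m,n}=\QQ^m\oplus\QQ^n\oplus(\QQ^m\otimes\QQ^n)$, with $[x,y]=x\otimes y$.
\item $\mf b_{m,n}=\QQ^m\oplus\Hom(\QQ^m,\QQ^n)\oplus\QQ^n$, with $[x,f]=f(x)$.
\item $\mf d_K=(K\otimes U)\oplus K\oplus U$, with $[x\otimes u,y\otimes v]=\omega(u,v)\,x\times y\in K$ and $[x\otimes u,y]=\Tr(xy)u$.
\item $\mf e_K=K\oplus(K_0\otimes U)\oplus(K\otimes U)$, with $[x,y\otimes u]=xy\otimes u$.
\item $\mf e'_K=K\oplus(K\otimes U)\oplus((K/\QQ)\otimes U)$, with $[x,y\otimes u]=xy\otimes u$.
\item $\mf e''_K=(K_0\otimes U)\oplus(K\otimes U)\oplus K$, with $[x\otimes u,y\otimes v]=\omega(u,v)xy$ for $x\otimes u$ in the first summand and $y\otimes v$ in the second.
\end{itemize}
The Jacobi identity for $\mf c_{K,\sigma}$ is the vanishing of a determinant with two equal columns. For $\mf d_K$ it holds because $\Tr(x(y\times z))$ is symmetric and $\omega(u,v)w+\omega(v,w)u+\omega(w,u)v=0$.

\begin{table}[ht]
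{\small
$$
\begin{array}{cllll}
\hline\hline
\text{Dim.}&\text{Type}&\text{Algebra}&\text{Parameters}&\text{Real completions}\\ \hline
9&(6,3)&\h_3(K),\ \mf p_K,\ \mf t_K&K\text{ cubic}&2\text{ each}\\
&(6,3)&\mf t_{K,e}&K\text{ cubic, }e\text{ admissible}&2\text{ for each }e\in\QQ\setminus\{1\}\\
&(6,3)&\mf s_d&d\ne0\text{ square-free}&2\\
&(3,3,3)&\mf c_{K,\sigma}&K\text{ cyclic cubic, }\sigma&1\\ \hline
10&(4,6)&\mf f_4&&1\\
&(5,5)&\mf z_{K,\Pi}&K\text{ quintic, }\Pi&2\\
&\text{Table \ref{quad}}&\q_1(K),\dots,\q_{20}(K)&K\text{ real quadratic}&1\text{ each}\\ \hline
11&(5,6)&\mf k_{2,3}&&1\\
&(8,3)&\mf b_{2,3}&&1\\
&(9,2)&\mf b_{3,2}&&1\\
&(6,3,2)&\mf d_K&K\text{ cubic}&2\\ \hline
13&(7,6)&\mf e_K&K\text{ cubic}&2\\
&(9,4)&\mf e'_K&K\text{ cubic}&2\\
&(10,3)&\mf e''_K&K\text{ cubic}&2\\
\hline\hline
\end{array}
$$}
\caption{Anosov Lie algebras without abelian factor in dimensions $9$, $10$, $11$ and $13$. Fields are taken up to isomorphism.}\label{all}
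\end{table}

\begin{proposition}\label{iso}
No two algebras in Table \ref{all} are isomorphic.
\end{proposition}

\begin{proof}
We use Propositions \ref{isoquad} and \ref{triang}, and compare algebras of the same type.

The Pfaffian form of $\h_3(K)$ and of $\mf p_K$ is a nonzero multiple of $\zeta_1\zeta_2\zeta_3$, which determines $K$. The forms at the vertices have rank $2$ for $\h_3(K)$. They have rank $4$ for $\mf p_K$, $\mf t_K$ and $\mf t_{K,e}$, and their radicals span a space of dimension $3$ for $\mf p_K$ and $6$ for the other two. The algebra $\mf d_K$ determines $\mf d_K/C^2=\mf t_K$.

For $\mf c_{K,\sigma}$, let $X_i$ and $Y_i$ be the idempotents of the first two summands. The forms of rank one given by the bracket $C^0/C^1\times C^1/C^2\to C^2$ are the multiples of $X_i^*\otimes Y_{\pi(i)}^*$, where $\pi$ is the $3$-cycle induced by $\sigma$. The form $\omega_{Y_j^*}$ has radical $\la X_j\ra$. So the lines $\la X_i\ra$ and the cycle $\pi$ are intrinsic.

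For $\mf z_{K,\Pi}$, the multiples of the $X_i$ are the only elements of $V$ whose centralizer in $V$ has dimension $3$, and their brackets give $\Pi$. In both of these cases the automorphisms of $K$ preserve each of the two choices of $\sigma$ or $\Pi$.

In dimension $13$, write $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ according to the embeddings of $K$. The nonzero forms $\omega_\zeta$ of least rank are those with only one $\zeta_i\ne0$ for $\mf e_K$ and $\mf e''_K$. For $\mf e'_K$, where $\sum\zeta_i=0$, they are those with some $\zeta_i=0$. In each case they fill three subspaces that determine $K$.
\end{proof}

\section{Anosov diffeomorphisms and Lie algebras}\label{tools}

We use the following results of Lauret and Will, translated into the notation above.

\begin{theorem}[\cite{LW}]\label{LW}
{\rm(i)} Let $\n=\tilde\n\oplus\QQ^m$ be a direct sum of ideals with $m$ maximal. Then $\n$ is Anosov if and only if $m\ne1$ and $\tilde\n$ is zero or Anosov.

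{\rm(ii)} The nonzero rational Anosov Lie algebras of dimension at most $8$ without abelian factor are $\mf f_3$, $\mf b_{2,2}$, the rational forms of $\mf k_{2,2}\otimes\RR$, and $(0,0,12)_K$ and $(0,0,12,13)_K$ for $K$ real quadratic.
\end{theorem}

Let $A$ be an Anosov automorphism of a rational Lie algebra $\n$. Passing to its semisimple part and then to a power, we always assume that $A$ is semisimple and that the group $\Lambda$ generated by its eigenvalues is torsion-free. We write $\Lambda$ additively and call the eigenvalues {\it weights}. No weight is zero.

The group $G$ acts on $\Lambda\otimes\QQ$ through a finite quotient. It fixes no nonzero vector, since $\pm1$ are the only rational units. The {\it degree} of a weight is the size of its orbit, and its {\it field} is the fixed field of its stabilizer. The facts about degrees that we need are in the Appendix.

A weight $m$ of degree $2$ has conjugate $-m$, and its field is real. By Dirichlet's theorem, weights with the same quadratic field are proportional, and we compare them as rational numbers. If $m,m'$ have different quadratic fields, then $im+jm'$ has degree $4$ whenever $ij\neq0$.

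Choose rational invariant complements $\n_i$ of $C^i$ in $C^{i-1}$, and split each of them into minimal rational invariant subspaces, called {\it blocks}. A block is a one-dimensional vector space over the field of any of its weights. Its weights form one orbit, each with multiplicity one. A {\it triple} consists of blocks $B,B',B''$ such that $[B,B']$ has a nonzero component in $B''$. In a triple, $B''$ lies deeper in the central series than $B$ and $B'$, and there is a relation $\alpha+\beta=\gamma$ among their weights, with $\alpha\ne\beta$ if $B=B'$. If $\n$ has no abelian factor, its center lies in $C^1$, so every block occurs in a triple.

Quotients by rational invariant ideals are Anosov. If all the weights have the same quadratic field $K$, then $\n=(\phi_1,\dots,\phi_m)_K$, where each $\phi_k$ is homogeneous with coefficients in $K$.

\begin{proposition}\label{exist}
The algebras in Table \ref{all} are Anosov and have no abelian factor.
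\end{proposition}

\begin{proof}
In each case the brackets show that the center lies in $C^1$. On $\q_i(K)$, multiply the $j$-th coordinate by $\xi^{w_j}$, where $\xi\ne\pm1$ is a unit of norm one.

In a cubic field $K$, a unit $\xi\ne1$ of norm one has no conjugate of modulus one. Fix such a $\xi$, and take $B\in SL_2(\ZZ)$ with large trace. The following maps, written summand by summand, are Anosov automorphisms:
$$
\begin{array}{llll}
\h_3(K):&(\xi,\xi,\xi^2),&\mf d_K:&(\xi\otimes B,\xi^{-1},B),\\
\mf p_K:&(\xi,\xi^{-2},\xi^{-1}),&\mf e_K:&(\xi,1\otimes B,\xi\otimes B),\\
\text{triangular}:&(\xi,\xi^{-1}),&\mf e'_K:&(\xi,\xi^{-1}\otimes B,1\otimes B),\\
\mf c_{K,\sigma}:&(\xi,\xi^{-1},\xi/\sigma(\xi)),\quad&\mf e''_K:&(1\otimes B,\xi\otimes B,\xi).
\end{array}
$$
For $\mf k_{2,3}$, $\mf b_{2,3}$ and $\mf b_{3,2}$, use $B$ on $\QQ^2$ and $\xi$ on $\QQ^3\cong K$.

For $\mf z_{K,\Pi}$ and $\mf f_4$, we need a unit $\xi$ of the quintic field, or of a totally real quartic field, with all $|\xi_i|$ and $|\xi_i\xi_j|$ different from $1$. The vectors $\ell_i=\log|\xi_i|$ form a lattice in the space defined by $\sum\ell_i=0$ and $\ell_i=\ell_{\bar\imath}$. No $\ell_i$ or $\ell_i+\ell_j$ vanishes identically there, so such a unit exists.
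\end{proof}

Let $\n=V\oplus Z$ be of type $(n,2)$, without abelian factor. The pencil $\omega_\zeta$ is an orthogonal sum of indecomposable pencils, which are unique up to isomorphism and order \cite{Sch,GS}. These are of two kinds.
\begin{itemize}
\item For $k\ge1$, the pencil $M_k$ on $S^{k-1}Z^*\oplus(S^kZ^*)^*$ given by $\omega_\zeta(v,f)=f(\zeta v)$. Its dimension is $2k+1$.
\item For each irreducible rational binary form $g$, up to scalars, and each $l\ge1$, one pencil $R(g^l)$ with Pfaffian $g^l$. Its dimension is $2l\deg g$.
\end{itemize}

\begin{proposition}\label{pencil}
Such an algebra is Anosov if and only if no $M_k$ occurs exactly once and all the summands $R(g^l)$, if there are any, have the same $g$, quadratic and of positive discriminant.
\end{proposition}

\begin{proof}
Let $A$ be Anosov, with weights $\pm z$ on $Z$, and let $\omega_\pm$ be the corresponding components of the bracket. The roots of the forms $g$ make up a finite invariant subset of $\mathbb P(Z^*)$. So they lie among the two fixed points of $A$, which are conjugate over a real quadratic field. This proves the condition on $g$.

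The polynomial maps $v:Z^*\to V$ with $v(\zeta)$ in the radical of $\omega_\zeta$ form a free graded module, with one generator of degree $k$ for each summand $M_k$. If $M_k$ occurs once, we can choose its generator $v$ to span a rational $A$-invariant line, which has weight zero. At $a\omega_++b\omega_-$ write $v=\sum_{j=0}^ka^jb^{k-j}v_j$. Then $v_j$ has weight $(k-2j)z$. Projecting to $M_k$ shows that the $v_j$ are independent and that $\omega_+(v_j,\cdot)\ne0$ for $j<k$. If $k$ is even, $v_{k/2}$ has weight zero. If $k$ is odd, $v_{(k-1)/2}$ has weight $z$, and $\omega_+$ pairs it with a vector of weight zero. Both are impossible.

Conversely, identify $Z$ with a real quadratic field $K$, the splitting field of $g$ if $g$ is present. Let a unit $\xi\ne\pm1$ of norm one act on $Z$. The pencil $R(g^l)$ is given on $K^{2l}$, with coordinates $s_i,t_i$, by
$$
\sum_{i\le l}s_i\wedge t_i+\sum_{i<l}\bar s_i\wedge\bar t_{i+1}.
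$$
Multiply $s_i$ by $\xi^{2i+1}$ and $t_i$ by $\xi^{-2i}$. The group $GL(Z)\times GL_m$ acts on the sum of $m\geq2$ copies of $M_k$. There we combine $\xi$ with a high power of a hyperbolic matrix in $SL_m(\ZZ)$.
\end{proof}

Der\'e \cite{D} observed that both entries of a signature are at least the nilpotency class, and gave nonabelian examples with an entry equal to $2$. All such examples can be described.

\begin{proposition}\label{two}
A nonabelian rational Lie algebra has an Anosov automorphism of signature $\{2,q\}$ if and only if it is $\h_3(K)$, for a number field $K\ne\QQ$ with a real embedding.
\end{proposition}

\begin{proof}
Suppose that exactly two eigenvalues have modulus greater than $1$. Every block has such an eigenvalue, so $\n=\n_1\oplus\n_2$ consists of two blocks. Let $\lambda_1$ be the expanding eigenvalue of $\n_1$. Since $n_1\ge3$, all the products $\lambda_1\lambda_j$ with $j\ne1$ are expanding, and they are distinct. Hence the eigenvector $X_1$ has a nonzero bracket with exactly one $X_j$.

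By Galois transitivity, the nonzero brackets form a perfect matching. The eigenvalue $\lambda_1\lambda_j$ comes from only one edge, so different edges have different eigenvalues. Thus $\n=\h_3(K)$ with $K=\QQ(\lambda_1\lambda_j)$, and $\lambda_1\lambda_j$ is real because it is the only expanding one among its conjugates.

Conversely, let $K\subset L\subset\RR$ with $[L:K]=2$. A Pisot unit generating $L$ acts on $\h_3(K)=L\oplus\Lambda^2_KL$ hyperbolically, with exactly two expanding eigenvalues.
\end{proof}

\section{Classification of rational Anosov Lie algebras}\label{claQ}

In this section $\n$ is a rational Anosov Lie algebra without abelian factor, of dimension $n\in\{9,10,11,13\}$.

\begin{lemma}\label{pattern}
\begin{itemize}
\item[(i)] If $n=9$, the type is $(6,3)$ or $(3,3,3)$, and every block has dimension $3$ or $6$.
\item[(ii)] If $n=10$, either there are two blocks of dimension $5$, or every block has even dimension.
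\item[(iii)] If $n=11$ or $13$, there is one block $B_3$ of dimension $3$ and one block $B_6$ of dimension $6$. Each of the other blocks has dimension $2$ and forms a triple, in some order, with $B_3$ and $B_6$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a block {\it small} if its dimension is $2$ or $4$. If the small blocks have total dimension at most $4$, they cannot form a triple by themselves. Such a triple would be $(B,B,B')$ with $\dim B=2$, and the weights of $B$ add up to zero.

Let $B$ have prime dimension $p\ge5$. If a triple containing $B$ contained a block of dimension $d$ prime to $p$, Lemma \ref{deg}(ii) would give $n\ge p+d+pd\ge17$. So all the blocks of such a triple have dimension divisible by $p$. This forces two blocks of dimension $5$. There is room for at most one more block, and it could not occur in a triple. Hence $n=10$.

A block of dimension $9$ would leave only small blocks, of total dimension at most $4$. It cannot occur twice in a triple, by Lemma \ref{deg}(iii). Nor can it occur once, since its degree would then be at most $6$.

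We may therefore assume that all blocks of odd dimension have dimension $3$. If there are none, $n=10$. If there are at least two, the other blocks have total dimension at most $4$. By Lemma \ref{deg}(ii), no triple then contains both a small block and one of dimension $3$. So there are no small blocks, and (i) holds.

Suppose there is exactly one, $B_3$, so that $n$ is odd. It cannot occur twice in a triple, because the sum of two of its weights has degree $3$. By Lemma \ref{deg}(ii), a triple containing it contains another block of dimension divisible by $3$, which must be a block $B_6$ of dimension $6$. If $n=9$, this triple is $(B_6,B_6,B_3)$ and (i) holds.

Otherwise the remaining blocks are small, of total dimension at most $4$. The weights of $B_6$ are not combinations of their weights, since the same would then hold for $B_3$, against Lemma \ref{deg}(ii). A triple containing a small block cannot contain $B_6$ twice, by Lemma \ref{deg}(iii). So it contains $B_3$, and Lemma \ref{deg}(ii) gives (iii).
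\end{proof}

\begin{center}{\bf Dimension $9$}\end{center}

\case{Case $(6,3)$} Let $\gamma_1,\gamma_2,\gamma_3$ be the weights of $\n_2$, let $K$ be the field of $\gamma_1$, and let $\omega_k$ be the component of the bracket of weight $\gamma_k$. The three forms are conjugate, so they have the same rank. The rank is not $6$, for then the weights of $\n_1$ would add up to $3\gamma_k$.

If the rank is $2$, the supports of the $\omega_k$ span $\n_1^*$ and so are independent. Then $\n\cong\h_3(K)$.

Let the rank be $4$, and let $R_k$ be the radical of $\omega_k$. The weights of $\n_1/R_k$ add up to $2\gamma_k$, so those of $R_k$ add up to $-2\gamma_k$. The space $R_1+R_2+R_3$ is rational and invariant, hence of dimension $6$ or $3$.

In the first case the sum is direct. Each $R_k$ is abelian, since $-2\gamma_k$ is not a weight of $\n_2$. Also $\omega_k$ pairs $R_i$ with $R_j$ nondegenerately. Thus $\n$ is triangular and Proposition \ref{triang} applies.

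In the second case the sum is a block, and the weight of this block missing from $R_k$ is $2\gamma_k$. Under $\omega_k$ it pairs with the weight $-\gamma_k$, so the weights of $\n_1$ are the $2\gamma_k$ and the $-\gamma_k$. The only pairs with sum $\gamma_k$ are $\{2\gamma_k,-\gamma_k\}$ and $\{-\gamma_i,-\gamma_j\}$, and both contribute to $\omega_k$. Identifying the three blocks with $K$, the bracket is $a\,x\wedge x'+b(xy'-x'y)$ with $a,b\in K^*$. Rescaling gives $\mf p_K$.

\case{Case $(3,3,3)$} Let $\lambda_i$ be the weights of $\n_1$. The algebra is a quotient of the free three-step algebra on $\n_1$ by an invariant subspace of its last term. The nonzero weights of that term are the six $\lambda_i-\lambda_j$, each with multiplicity one. Three of them form an orbit only if the field $K$ of $\lambda_1$ is cyclic. The orbit is then that of $\lambda_1-\sigma\lambda_1$ for a generator $\sigma$. This determines the quotient, which is $\mf c_{K,\sigma}$.

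\begin{center}{\bf Dimension $10$}\end{center}

Since $n_1\geq3$, Lemma \ref{pattern} leaves the types $(5,5)$, $(4,6)$, $(8,2)$, $(6,4)$, $(4,4,2)$, $(4,2,4)$, $(4,2,2,2)$ and $(6,2,2)$. The only algebra of type $(4,6)$ is $\mf f_4$. In type $(8,2)$, Proposition \ref{pencil} allows only $R(g)\oplus R(g)$ and $R(g^2)$, which are $\q_1(K)$ and $\q_2(K)$.

In the cases below, a coefficient $c\in K^*$ is often normalized to $1$. To do so, we multiply the coordinates $1$ and $2$ by $x,y\in K^*$, and rescale the other coordinates so as to keep the other coefficients. This changes $c$ by a factor that we record each time, and that takes every value in $K^*$.

\case{Case $(5,5)$} By Lemma \ref{deg}(i), the ten sums of two weights of $\n_1$ are distinct. So the nonzero brackets between eigenvectors form a $G$-invariant graph with five vertices and five edges. It is regular, hence a pentagon, and $\n\cong\mf z_{K,\Pi}$.

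\case{Case $(6,4)$} By Lemma \ref{deg}(iii), $\n_1$ is not a block, so it contains a block of dimension $2$.

{\it Suppose that $\n_2$ is a block.} We show that $\n\otimes\Qb$ is the direct sum of two conjugate ideals of type $(3,2)$. There is only one algebra of that type over any field, so this gives $\n\cong\q_3(K)$.

If $\n_1$ has three blocks, the weights of $\n_2$ are $\pm a\pm b$, where $a$ and $b$ are weights of two of them, with different fields. The third block occurs in a triple, so its weights are $\pm a$ or $\pm b$, say $\pm b$. The four-dimensional space with weights $\pm b$ is abelian. In it, the centralizers of the eigenvectors of weights $a$ and $-a$ are two planes. They meet trivially, since $\n$ has no abelian factor. This gives the two ideals.

Otherwise the weights of $\n_1$ are $\pm m$ and an orbit $\Omega$ of size $4$. Some $m+\alpha$, with $\alpha\in\Omega$, is a weight of $\n_2$. Let $H$ be the stabilizer of $m$. If $H$ were transitive on $\Omega$, the elements of $\pm m+\Omega$ would all be conjugate. Averaging over $H$ shows that there are eight of them, which is too many.

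So the $H$-orbits on $\Omega$ are $\{k\pm p\}\ni\alpha$ and $\{-k\pm q\}$, where $k$ is fixed by $H$, and $p,q$ are nonzero with $H$-average zero. The weights of $\n_2$ are $m+k\pm p$ and $-m-k\pm q$. We compare the other sums with these, averaging over $H$.
\begin{itemize}
\item $m-k\pm q$ is not among them, as that would force $k=0$ and $q=\pm p$.
\item $2k$ is not among them, as it is fixed by $H$.
\item $\pm p\pm q$ is not among them, as that would force $q=\pm2p$ or $p=\pm2q$, whereas $q$ is conjugate to $\pm p$.
\end{itemize}
Hence the eigenvectors of weights $m$, $k\pm p$ generate an ideal that commutes with its conjugate, as required.

{\it Suppose that $\n_2$ has two blocks.} The bracket is given by two conjugate pairs of forms $\phi,\bar\phi$ and $\psi,\bar\psi$. By Theorem \ref{LW}, each pair defines a quotient $\h_3(K)\oplus\QQ^2$ or $\mf b_{2,2}$.

Assume first that $\phi$ and $\psi$ both have rank two. The supports $S$ of $\phi,\bar\phi$ and $S'$ of $\psi,\bar\psi$ have dimension $4$ and span $\n_1^*$. So $S\cap S'$ is a rational invariant plane, and all the weights have degree $2$. The two weights $a,b$ in the support of $\phi$ have the same field, since $a+b$ has degree $2$. Those in the support of $\bar\phi$ are then $-a,-b$, which differ from $a,b$. Hence every eigenvector in $S$ lies in one of these two supports, and the same holds for $S'$. Taking an eigenvector in $S\cap S'$, and conjugating $\phi$ or $\psi$ if necessary, we get $\phi=12$ and $\psi=13$ over one field. This is $\q_3(K)$.

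Assume now that $\phi,\bar\phi$ define $\mf b_{2,2}$. Write $\n_1=U\oplus\Hom(U,Z')$, where $Z'$ is the derived algebra of this quotient. The second summand is spanned by the radicals of the forms in the pencil, so it is invariant. We can choose $U$ invariant too, because any invariant complement has $\Lambda^2U$ of weight zero and so is abelian. Let $\pm m$ and $\pm z$ be the weights of $U$ and $Z'$. Modulo $\phi,\bar\phi$, and apart from three zero weights, the alternating forms on $\n_1$ have weights $\pm z$, $\pm z\pm2m$, $\pm2z$, $\pm2m$.

If $m$ and $z$ have different fields, the weight of $\psi$ is, up to sign, $z$, $2z$ or $2m$, and it determines the algebra. That algebra is invariant under $SL(Z')$, $SL(U)$ or $SL(Z')$, respectively. Changing $A$ on this factor, we may assume that $m$ and $z$ have the same field $K$.

Then $\phi=12+\bar13$, and the coordinates have weights $m$, $z-m$, $z+m$. We may take $z,m>0$, and we have $z\ne m$. Modulo $\phi,\bar\phi$, the form $\psi$ is a homogeneous combination of the following monomials and their conjugates:
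$$
\begin{array}{lccccc}
\text{monomial}&12&13&\bar12&23&\bar23\\
\text{weight}&z&z+2m&z-2m&2z&2m
\end{array}
$$
A single monomial gives $\q_3,\q_4,\q_4,\q_5,\q_6$, respectively. For $\bar12$, use the symmetry $1\leftrightarrow\bar1$, $2\leftrightarrow3$ of $\phi$. Two of these weights agree up to sign only in the following cases.
\begin{itemize}
\item $z=2m$. Then $\psi$ is $23+c\,13$ or, modulo $\phi$, $\bar23+c\,\bar13$. Adding a multiple of the coordinate $1$ to the coordinate $2$ preserves $\phi$ and gives $\q_5$ or $\q_6$.
\item $2m=3z$. Then $\psi=23+c\,1\bar2$, and the factor $\bar x\bar y/y^2$ gives $\q_7$.
\item $z=4m$. Then $\psi=\bar23+c\,\bar12$. This form also defines $\mf b_{2,2}$, with $(2m,3m)$ in place of $(z,m)$. Exchanging $\phi$ and $\psi$ brings us to the previous case.
\end{itemize}

\case{Case $(4,4,2)$} By Theorem \ref{LW}, $\n/C^2$ is a form of $\mf k_{2,2}$. So $\n_1$ is the sum of the only two planes $V_+,V_-$ that are abelian modulo $C^2$. Squaring $A$ if necessary, both are invariant. Write their weights as $k\pm p$ and $-k\pm q$. The weights of $\n_2$ are $\pm p\pm q$, so $q\ne\pm p$.

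We claim that both planes are rational. Otherwise some $g\in G$ exchanges them, and $gp=\pm q$, $gq=\pm p$. It follows that $p$ and $q$ are independent. The stabilizer $H$ of $V_+$ fixes $k$ and acts on $p,q$ by signs. It does not fix both $p$ and $q$, since $p+gp$ would then be $G$-invariant. So both have $H$-average zero, and $\QQ k\cap\la p,q\ra=0$. A weight of $\n_3$ has the form $\pm k+ip+jq$ with $i+j$ odd. It has degree $2$, so $g$ preserves it up to sign, and $|i|=|j|$. This contradiction proves the claim.

Thus $k=0$ and the planes are abelian. We may take $\n_2=[V_+,V_-]$. By the Jacobi identity, $\n_3$ is a quotient of $(S^2V_+\otimes V_-)\oplus(V_+\otimes S^2V_-)$, whose weights are $\pm q$, $\pm2p\pm q$, $\pm p$, $\pm p\pm2q$. If $p$ and $q$ have different fields, then $\n_3$ has weights $\pm q$, say. The algebra is then invariant under $SL(V_-)$, and we can change $A$ to make the fields equal.

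So $\n=(0,0,12,\bar12,\chi)_K$, where $\chi$ is a homogeneous combination of the following forms and their conjugates:
$$
\begin{array}{lcccccc}
\text{form}&14+\bar13&13&\bar14&\bar23+2\bar4&23&24\\
\text{weight}&q&2p+q&q-2p&p&p+2q&2q-p
\end{array}
$$
Up to conjugating and exchanging the coordinates $1$ and $2$, a single form gives $\q_{12}$ or $\q_{13}$. Taking $0<p<q$, two weights agree up to sign only when $q=3p$. Then $\chi=13+c\,24$ or $\chi=\bar14+c(\bar23+2\bar4)$. The factors $\bar xy/x^2$ and $x\bar y/\bar x^2$ give $\q_{14}$ and $\q_{15}$.

\case{Cases $(4,2,4)$, $(4,2,2,2)$ and $(6,2,2)$} The quotient $\n/C^2$ is not $\mf b_{2,2}$. If it were, $\n_1$ would be the sum of two subspaces that commute modulo $C^2$, each generating $C^1/C^2$, and the Jacobi identity would give $C^2=C^3$. So this quotient is $\h_3(K)$ or $\h_3(K)\oplus\QQ^2$.

Accordingly, $\n_1\otimes K=V\oplus\bar V\oplus U$, where $V,\bar V$ are conjugate invariant planes, $U$ is zero or comes from a block of dimension $2$, and $[V,\bar V]$ and $[U,\n_1]$ lie in $C^2$. Let $a,b$ be the weights of $V$, and let $Z$ span $[V,V]$. The field of $a+b$ is $K$. By the Jacobi identity, $C^2/C^3$ is spanned by $[V,Z]$ and $[\bar V,\bar Z]$. Let $H=\operatorname{Gal}(\Qb/K)$.

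Suppose that $a\ne b$ and that $H$ exchanges them. Then $2a+b$ and $a+2b$ are conjugate with nonzero sum, so $n_3=4$. The weights of $\n_3$ have nonzero $H$-average, while those of $V\otimes\bar V$ have average zero. Hence $[V,\bar V]=0$ and $\n\cong\q_8(K)$.

Otherwise $V$ has a basis of eigenvectors $X,Y$ defined over $K$, and $\bar X,\bar Y$ have weights $-a,-b$. We have $[X,\bar X]=[Y,\bar Y]=0$, and $[X,\bar Y]$ has weight $a-b$. If $n_3=4$, then $a$, $b$, $2a+b$ and $a+2b$ are all nonzero. This excludes $a-b=\pm(2a+b)$ and $a-b=\pm(a+2b)$. So again $[V,\bar V]=0$ and $\n\cong\q_8(K)$.

Let $n_3=2$. The image of $[V,Z]$ in $C^2/C^3$ is a line, since otherwise the weights of $\n_3$ would add up to $3(a+b)$. Choose $X,Y$ with $Z=[X,Y]$ and $[Y,Z]\in C^3$, and put $W=[X,Z]$, $S=[X,W]$. By the Jacobi identity, $S$ and $\bar S$ span $C^3$.

The weight $a-b$ differs from $-(2a+b)$ and from $\pm(3a+b)$, so $[X,\bar Y]=cW$. If $c\neq0$, then $\bar Y$ and $Z$ have the same weight. We replace $\bar Y$ by $\bar Y-cZ$, and $Y$ by its conjugate. Thus we may assume $[V,\bar V]=0$, so that the subalgebras generated by $V$ and $\bar V$ commute.

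In type $(4,2,2,2)$ the only bracket left to determine is $[Y,Z]$, which is $0$, $cS$ or $c\bar S$. The first gives $\q_9$. The second gives $\q_{10}$, with the factor $y/x^2$. The third gives $\q_{11}$, with the factor $\bar x\bar y^2/(x^3y)$, which equals $t$ at $x=1/t$, $y=1/\bar t$.

In type $(6,2,2)$ we have $[U,U]=0$ by weights and $[U,C^1]=0$ by the Jacobi identity. Since $U$ is not central, it brackets nontrivially with $V\oplus\bar V$, so its weights $\pm m$ have field $K$. Hence $\n=(0,0,0,12,14+\psi)_K$, where $\psi$ has weight $2a+b$ and pairs the coordinates $1,\bar1,2,\bar2$ with $3,\bar3$. A term $13$ or $1\bar3$ is removed by adding a multiple of $3$ or $\bar3$ to the coordinate $4$.

The terms $\bar13$, $23$, $\bar23$ require $m=3a+b$, $m=2a$, $m=2a+2b$, respectively. The same holds for $\bar3$ with $-m$. As $\psi\ne0$, a single term gives $\q_{16}$, $\q_{17}$ or $\q_{18}$. Since $a$, $b$, $a+b$ and $2a+b$ are nonzero, two of these values agree up to sign only in the following cases.
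\begin{itemize}
\item $a=b$. Then $\psi=\bar23+c\,\bar13$, and adding a multiple of $1$ to $2$ gives $\q_{18}$.
\item $b=-5a$. Then $\psi=\bar13+c\,2\bar3$, and the factor $\bar x^2\bar y/x^3$ gives $\q_{19}$.
\item $5a+3b=0$. Then $\psi=\bar13+c\,\bar2\bar3$. The factor $\bar x^2\bar y^2/(x^3y)$ equals $t$ at $x=1/\bar t$, $y=\bar t/t$, and gives $\q_{20}$.
\end{itemize}

\begin{center}{\bf Dimensions $11$ and $13$}\end{center}

Let $\lambda_1,\lambda_2,\lambda_3$ be the weights of $B_3$, and let $D$ be the sum of the blocks of dimension $2$. If $\pm m$ are the weights of one of these, Lemma \ref{pattern} shows that the weights of $B_6$ are either the $\lambda_i\pm m$ or the $-\lambda_i\pm m$. They determine $\pm m$, since $2m$ is the only difference of two of them that has degree $2$, up to sign. So $D$ has weights $\pm m$, with multiplicity one if $n=11$ and two if $n=13$.

We list the pairs of weights whose sum is a weight. For $\lambda_i\pm m$, the only possible nonzero brackets are $[B_3,D]\subset B_6$ and $[D,B_6]\subset B_3$, and by nilpotency only one of them occurs. For $-\lambda_i\pm m$, they are $[B_3,B_6]\subset D$ and $[B_6,B_6]\subset B_3$. In the latter case $D$ is central, so $D=[B_3,B_6]$.

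\case{Two-step, $n=11$} The bracket gives a nonzero equivariant map $B_3\otimes D\to B_6$, $B_6\to\Hom(D,B_3)$ or $B_6\to\Hom(B_3,D)$. It is bijective, because $B_6$ is a block and both sides have dimension $6$. We obtain $\mf k_{2,3}$, $\mf b_{2,3}$ and $\mf b_{3,2}$.

\case{Two-step, $n=13$} Let $K$ and $F$ be the fields of $\lambda_1$ and $m$. Identify $B_3$ with $K$ and $B_6$ with the field $L=K\otimes F$, and view $D$ as a plane over $F$. Identify $F$ with $U$ as a rational space, and extend $\omega$ to a $K$-bilinear form on $L$. Comparing weights, the three possible brackets are
$$
[x,d]=xf(d),\qquad[d,y]=\omega(f(d),y),\qquad[x,y]=f'(xy),
$$
for $x\in B_3$, $d\in D$, $y\in B_6$. Here $f:D\to L$ and $f':L\to D$ are $F$-linear. As there is no abelian factor, $f$ is injective and $f'$ is surjective.

The group $L^*$ is transitive on the $F$-lines of $L$, and by trace duality also on its $F$-planes. Rescaling $B_6$, we may therefore assume $f(D)=K_0\otimes F$, or $\ker f'=F$. We obtain $\mf e_K$, $\mf e''_K$ and $\mf e'_K$.

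\case{Three-step} Let $X_i^\pm$ and $Z_i$ be eigenvectors of weights $-\lambda_i\pm m$ and $\lambda_i$. Write $[X_i^+,X_j^-]=c_{ij}Z_k$ for $\{i,j,k\}=\{1,2,3\}$, and $[X_i^\pm,Z_i]=D_i^\pm$. The Jacobi identity gives
$$
c_{jk}D_i^+=c_{ik}D_j^+,\qquad c_{kj}D_i^-=c_{ki}D_j^-.
$$
If $n=13$, the lines $\la D_i^+\ra$ span a plane and are permuted transitively by the stabilizer of $m$. So they are distinct, and all the $c_{ij}$ vanish, a contradiction.

If $n=11$, identify $B_3$ with $K$, and $B_6$ with $\Hom(B_3,D)=K\otimes D$ through the trace form. We can then take $D_i^\pm$ independent of $i$. The identities say that all the $c_{ij}$ are equal, and so $\n\cong\mf d_K$.

\begin{remark}
The argument in \cite{M} discards the types $(7,6)$ and $(10,3)$ on the grounds that the two-dimensional eigenspace of $D$ contains a central vector. Such a vector would have to be annihilated by three linear forms, one for each $\lambda_i$, and these need not be proportional.
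\end{remark}

Together with Theorem \ref{LW} and Propositions \ref{iso} and \ref{exist}, the cases above prove our main result.

\begin{theorem}\label{rat}
Up to isomorphism, the rational Anosov Lie algebras of dimension $9$, $10$, $11$ or $13$ without abelian factor are exactly those in Table \ref{all}, and each appears there once.

Consequently, a rational Lie algebra of dimension at most $11$ or equal to $13$ is Anosov if and only if it is $\tilde\n\oplus\QQ^m$, where $m\ne1$ and $\tilde\n$ is zero, is listed in Theorem \ref{LW}(ii), or is listed in Table \ref{all}.
\end{theorem}

\section{Classification of real Anosov Lie algebras}\label{claR}

It remains to decide when two algebras in Table \ref{all} have isomorphic real completions. The constructions and proofs of Section \ref{forms} apply over $\RR$, with $K$ replaced by the algebra $K\otimes\RR$ and $G$ by complex conjugation. In step (a) of Proposition \ref{triang}, the quaternion algebra splits because $K\otimes\RR$ has a factor $\RR$. So the completion determines, and is determined by, the family and the following data.
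\begin{itemize}
\item For the families indexed by arbitrary cubic fields, the algebra $R=K\otimes\RR$, which is $\RR^3$ or $\RR\times\CC$. For $\mf t_{K,e}$ we also need $e$. By Remark \ref{admis}, all pairs $(R,e)$ with $e\in\QQ\setminus\{1\}$ occur.
\item For $\mf s_d$, the sign of $d$.
\item For $\mf z_{K,\Pi}$, whether complex conjugation acts on $\Pi$ trivially or as a reflection. The first happens for the cyclic field $\QQ(\cos\frac{2\pi}{11})$, and the second for the dihedral field defined by $x^5-5x+12$.
\item Nothing more for $\q_i(K)$ and $\mf c_{K,\sigma}$, since their fields are totally real.
\end{itemize}
The norm $R\otimes E\to E$ is onto, so $\mf t_{R,e}$ is defined for every real $e\ne1$. We have proved the following.

\begin{theorem}\label{real}
The real Anosov Lie algebras of dimension $9$, $10$, $11$ or $13$ without abelian factor are the completions of the algebras in Table \ref{all}. Up to isomorphism, there are $23$ in dimension $10$, five in dimension $11$ and six in dimension $13$.

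In dimension $9$ they are $\mf s_{\pm1}\otimes\RR$, one algebra of type $(3,3,3)$, and, for $R=\RR^3$ and $R=\RR\times\CC$, the algebras $\h_3(R)$, $\mf p_R$, $\mf t_R$ and $\mf t_{R,e}$ with $e\in\QQ\setminus\{1\}$. In particular, $\mf t_{R,e}$ is Anosov if and only if $e$ is rational.
\end{theorem}

Der\'e and Witdouck \cite{DW1} showed that a nilmanifold has an Anosov diffeomorphism but no expanding map for some examples in dimension $12$ and in every dimension at least $14$, and never in dimension less than $12$. By Theorem \ref{rat}, an Anosov Lie algebra of dimension $13$ is either two-step or the sum of an abelian algebra and an Anosov one of dimension at most $11$. It is therefore positively graded, and no such nilmanifold exists in dimension $13$.

The statement on signatures in \cite{LW} was corrected in \cite{D}. We close with the answer in all dimensions.

\begin{corollary}\label{sign}
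Let $p\le q$. Some nilmanifold other than a torus has an Anosov diffeomorphism of signature $\{p,q\}$ if and only if either $p=2$, $q\geq 4$ and $q\equiv1\pmod3$, or $p\ge3$ and $(p,q)\ne(3,4)$.
\end{corollary}

\begin{proof}
By \cite{Mn,Dk}, we may work with Anosov automorphisms of nonabelian Lie algebras. There are at least two blocks, so $p\ge2$. The case $p=2$ is Proposition \ref{two}, and dimension $7$ is excluded by Theorem \ref{LW}.

For $K$ real quadratic, $\h_3(K)$ admits the signatures $\{2,4\}$ and $\{3,3\}$. For $m\geq2$, the abelian algebra $\QQ^m$ admits every signature with two positive entries. The algebras $\h_3(K)\oplus\QQ^m$ give all the remaining pairs.
\end{proof}

\section{Appendix: Algebraic numbers}

Let a finite group act on a finite-dimensional rational vector space with no nonzero fixed vector. As before, $\deg\alpha$ is the size of the orbit of $\alpha$. Every orbit adds up to zero. Statements close to the following appear in \cite{P,M}.

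\begin{lemma}\label{deg}
Let $p$ be an odd prime.
\begin{itemize}
\item[(i)] If $\deg\alpha=p$, then up to scalars the only linear relation among the conjugates of $\alpha$ is that their sum is zero.
\item[(ii)] If $\deg\alpha=p$, then $\alpha$ is not a linear combination of elements of degree prime to $p$. If moreover $p\nmid\deg\beta$, the conjugates of $\alpha+\beta$ are the $p\deg\beta$ distinct sums of a conjugate of $\alpha$ and a conjugate of $\beta$.
\item[(iii)] If $\alpha\ne\beta$ are conjugate, of degree $6$ or $9$, and $\alpha+\beta\ne0$, then $3\mid\deg(\alpha+\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Some element of the group permutes the conjugates cyclically. Their span $E$ is therefore a nonzero quotient of the simple module $\QQ[x]/(1+x+\dots+x^{p-1})$, and so has dimension $p-1$.

(ii) The group acts on $E$ through a subgroup of $S_p$, whose elements of order $p$ fix no nonzero vector. So every nonzero element of $E$ has degree divisible by $p$. An equivariant projection onto $E$ thus kills every element of degree prime to $p$, which proves the first claim. It also sends $\alpha+\beta$ to $\alpha$. Hence the stabilizer of $\alpha+\beta$ is the intersection of the stabilizers of $\alpha$ and $\beta$, which have coprime indices.

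(iii) Let $m=\deg\alpha$ and $d=\deg(\alpha+\beta)$. Join two distinct conjugates of $\alpha$ when their sum is conjugate to $\alpha+\beta$. The edges with a given sum are disjoint, say $\rho$ in number. We have $2\rho<m$, since otherwise the orbit would add up to $\rho(\alpha+\beta)\ne0$. The graph is regular and has $d\rho$ edges, so $m\mid2d\rho$. As $\rho\le2$ for $m=6$ and $\rho\le4$ for $m=9$, it follows that $3\mid d$.
\end{proof}

\end{document}
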